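\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\PP{\mathbb{P}}
\newcommand\CC{\mathbb{C}}
\newcommand\oo{\mathcal{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cG{\mathcal{G}}
\newcommand\cI{\mathcal{I}}
\newcommand\cX{\mathcal{X}}
\newcommand\tM{\tilde{\mathcal{M}}}
\newcommand\mm{\mathfrak{m}}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\SO}{SO}

\title{Tonoli's families via fifteen points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, computer-free proof of the theorem of G.~and M.~Kapustka
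describing the parameter spaces of Tonoli's Calabi--Yau threefolds of degree
$17$ in $\PP^6$. All three spaces are obtained from the single equation
$z_1^2+\dots+z_m^2=0$ on vectors $z_i\in\CC^3$.
\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Walter \cite{Walter}, a Calabi--Yau threefold in complex
$\PP^6$ is the Pfaffian locus of a skew-symmetric map of vector bundles.
Constructing such threefolds thus amounts to finding suitable bundles. In degree
$17$, three families were found by Schreyer and Tonoli
(see \cite{ST,Tonoli}); Tonoli parametrized them by means of plane septics
carrying special pencils.

The bundles in question come from linear sections of a Segre variety. Fix
vector spaces $W_3=\CC^3$ and $P_7=\CC^7$, let
$\Seg=\PP(W_3)\times\PP(P_7)\subset\PP(W_3\otimes P_7)$, and let
$\pi\colon\Seg\to\PP(W_3)=\PP^2$ be the projection. A point
$\mathbf P\in G(16,W_3\otimes P_7)$ is a linear space $L_{\mathbf P}$ of
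codimension $5$, so the fibers of $\pi$ on $L_{\mathbf P}\cap\Seg$ are expected
to be lines. Put
\[
\tM_k=\{\mathbf P\in G(16,W_3\otimes P_7)\mid
\pi|_{L_{\mathbf P}\cap\Seg}\text{ has $k$ distinct $\PP^2$-fibers}\}.
\]
Tonoli's bundles are the kernels of the maps
$\mathbf P\otimes\oo_{\PP^6}\to W_3\otimes\oo_{\PP^6}(1)$ given by general
points of $\tM_8$, $\tM_9$ and $\tM_{11}$. The purpose of this note is to give
a simpler proof of the following description of these sets, due to
G.~Kapustka and M.~Kapustka.

\begin{thm}[{\cite[Thm.~1.1]{KK}}]\label{main}
For $k\in\{8,9,11\}$, denote by $\cB_k$ the set of those
$\mathbf P\in G(16,W_3\otimes P_7)$ for which $L_{\mathbf P}$ contains:
\begin{enumerate}
\item the graph of a linear embedding $\PP^2\to\PP^6$, if $k=11$;
\item the graph of a second Veronese embedding $\PP^2\to\PP^6$, if $k=9$;
\item the closure of the graph of a map $\PP^2\dashrightarrow\PP^6$,
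birational onto its image and defined by a system of cubics through a point,
if $k=8$.
\end{enumerate}
Then some subset of $\cB_k\cap\tM_k$ is open and dense both in $\cB_k$ and in
$\tM_k$.
\end{thm}

As in \cite[\S 5]{KK}, points are counted scheme-theoretically: the locus over
which the fiber jumps consists of exactly $k$ reduced points, and the base
scheme of the six-dimensional linear system in (3) is one reduced point.
Remark \ref{count} shows that the fibers have to be counted in this way.

The proof in \cite{KK} attaches to $\mathbf P$ a rank two sheaf on $\PP^2$,
identifies its double dual separately for each $k$, translates each answer
into the existence of a graph and back, and ends with a Macaulay2 computation
of an example in each case. The possibility of further components is set aside
there (see \cite[Rem.~5.8]{KK}).

We need neither the classification of bundles nor the computer. The equations
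of $L_{\mathbf P}$ form a $5\times7$ matrix of linear forms on $\PP^2$. Six
general columns are the Hilbert--Burch matrix of fifteen points $[z_i]$. The
seventh column amounts to a linear relation among the squares $z_i^2$, and the
special fibers lie over the points which do not occur in this relation. Hence
an element of $\tM_k$ is given by $k$ freely moving points and a solution of
\begin{equation}\label{squares}
z_1^2+\dots+z_m^2=0\quad\text{in }\operatorname{Sym}^2W_3,\qquad m=15-k.
\end{equation}
The solutions are triples of vectors spanning an isotropic subspace of
$\CC^m$. This parametrizes the whole of $\tM_k$ by an irreducible variety, in
the same way for the three values of $k$. The three kinds of graphs then come
from the line, the conic or a cubic through the $m=4$, $6$ or $7$ points in
\eqref{squares}.

Several ingredients are borrowed. The rank two sheaf and the zeros of its
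general section are used in \cite[Prop.~5.1]{KK}, and \eqref{squares} is the
Cayley--Bacharach condition appearing there, written as an equation. Lemma
\ref{fifteen} rests on the standard description of the canonical module of a
set of points, as in the work of Eisenbud and Popescu on the Gale transform
\cite[\S\S 5--6]{EP}. The use of the orthogonal group is modeled on the
classical parametrization of self-associated sets of points (see
\cite[\S 8]{EP} and \cite{GHSV}).

In Section \ref{sec prelim} we relate our matrices to sets of fifteen points.
In Section \ref{sec constr} we construct all elements of $\tM_k$. In Section
\ref{sec graphs} we find the graphs and prove Theorem \ref{main}.

\section{Preliminaries}\label{sec prelim}
In this section we restate the theorem in terms of matrices and prove two
lemmas about them. Throughout,
\[
(k,m,d)=(11,4,1),\quad(9,6,2)\quad\text{or}\quad(8,7,3),
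\]
$S=\bigoplus S_j$ is the coordinate ring of $\PP^2$, and $\oo=\oo_{\PP^2}$. For
a matrix $N$ of linear forms with five rows, $D(N)\subset\PP^2$ is the scheme
defined by its $5\times5$ minors.

Write five equations of $L_{\mathbf P}$ as $A(x)y=0$, where $x\in W_3$,
$y\in P_7$ and $A$ is a $5\times7$ matrix of linear forms. The fiber of $\pi$
over $[x]$ is $\PP(\ker A(x))$. Thus $\mathbf P\in\tM_k$ means that $A$ belongs
to
\[
\cA_k=\{A\mid D(A)\text{ consists of $k$ reduced points}\}.
\]
The graph of the map given by a column $v\in S_d^7$ lies in $L_{\mathbf P}$
exactly when $v$ is a \emph{syzygy} of $A$, i.e.\ $Av=0$. We call $v$
\emph{admissible} if its entries span $S_d$ (for $d=1,2$), or are linearly
independent and have one reduced point as their base scheme (for $d=3$). In the
last case the map is automatically birational onto its image: the product of
its degree and the degree of the image is $8$, and a surface spanning $\PP^6$
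has degree at least $5$. So $\mathbf P\in\cB_k$ means that $A$ has an
admissible syzygy of degree $d$.

For $A\in\cA_k$ define a rank two sheaf $\cG$, locally free outside $D(A)$, by
\begin{equation}\label{G}
0\to5\oo(-1)\xrightarrow{A^T}7\oo\to\cG\to0.
\end{equation}

\begin{lemm}\label{split}
Let $A\in\cA_k$. Then $\cG_x\simeq\mm_x\oplus\oo_x$ for $x\in D(A)$. After a
general change of basis of $P_7$ we have $A=(M\,|\,b)$, where $M$ is a
$5\times6$ matrix with $D(M)$ finite and reduced.
\end{lemm}
\begin{proof}
At $x\in D(A)$ the rank of $A$ is $4$, since otherwise all maximal minors
would lie in $\mm_x^2$. Row and column operations over $\oo_x$ therefore turn
$A$ into the direct sum of a $4\times4$ identity matrix and a row whose
entries generate $\mm_x$. This row can be reduced to $(t_1,t_2,0)$ with
$t_1,t_2$ local coordinates, which gives the first claim.

The scheme $D(M)$ is defined by the first Fitting ideal of
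$\operatorname{coker}M^T=\cG/\oo s$, where $s$ is the image of the last basis
vector, a general section of the globally generated sheaf $\cG$. Outside
$D(A)$ this is the zero scheme of $s$, which is finite and reduced by Bertini's
theorem. At $x\in D(A)$ the component of $s$ in the summand $\oo_x$ is a unit,
so $(\cG/\oo s)_x\simeq\mm_x$ and the Fitting ideal is $\mm_x$.
\end{proof}

We use the Hilbert--Burch theorem in the following form (see
\cite[Ch.~3]{Eis}). If $M$ is a $5\times6$ matrix of linear forms and $Z=D(M)$
is finite, then the sequence
\begin{equation}\label{HB}
0\to5\oo(-6)\xrightarrow{M^T}6\oo(-5)\to\cI_Z\to0
\end{equation}
is exact, so $Z$ has length $15$ and lies on no quartic. Conversely, every
scheme of length $15$ lying on no quartic arises in this way, since modulo a
general linear form its ideal is the fifth power of the maximal ideal, which
has a linear resolution.

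By a \emph{configuration} we mean a tuple $z=(z_1,\dots,z_{15})\in W_3^{15}$ on
which no nonzero quartic vanishes. The $[z_i]$ are then fifteen distinct
points. Let
\[
R_j=\Big\{c\in\CC^{15}\ \Big|\ \sum_i c_iF(z_i)=0\text{ for all }F\in S_j\Big\}
\]
be the space of linear relations among the powers $z_i^j$. We have
$\dim R_3=5$, $\dim R_2=9$, and $R_j=\CC^{15}$ for $j<0$. We write a basis of
$R_3$ as the columns of a $15\times5$ matrix $a$, with rows $a_i$. For $e\ge0$
the pair $(z,a)$ defines a map
\[
\rho\colon S_e^5\to R_{3-e},\qquad \rho(g)=\big(a_i\,g(z_i)\big)_{i=1,\dots,15}.
\]

\begin{lemm}\label{fifteen}
Let $z$ be a configuration and $M$ a $5\times6$ matrix of linear forms with
$D(M)=\{[z_1],\dots,[z_{15}]\}$. There is a basis $a$ of $R_3$ for which
\begin{equation}\label{dual}
S_{e-1}^6\xrightarrow{M}S_e^5\xrightarrow{\rho}R_{3-e}\to0
\end{equation}
is exact for all $e\geq0$, and every pair $(z,a)$ arises from some $M$.
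Moreover, if $b\in S_1^5$ and $c=\rho(b)$, then:
\begin{enumerate}
\item $D(M\,|\,b)$ is the reduced set of points $[z_i]$ with $c_i=0$;
\item a form $f$ is the last entry of a syzygy of $(M\,|\,b)$ if and only if it
vanishes at all $z_i$ with $c_i\neq0$.
\end{enumerate}
\end{lemm}
\begin{proof}
Put $Z=D(M)$. The space $H^1(\cI_Z(j))$ is the cokernel of the evaluation
$S_j\to\CC^{15}$, so its dual is $R_j$, and a form $F$ acts on these duals by
$c\mapsto(F(z_i)c_i)_i$. From \eqref{HB} we get the exact sequence
\[
0\to H^1(\cI_Z(3-e))\to H^2(\oo(-3-e))^5\to H^2(\oo(-2-e))^6 .
\]
Its Serre dual has the form \eqref{dual}, with maps $S_e^5\to R_{3-e}$ that
commute with multiplication by forms. For $e=0$ this map is an isomorphism
$\CC^5\to R_3$. If $a$ is its matrix, then the map is $\rho$ for every $e$.
Each configuration has a matrix $M$, and row operations on $M$ produce all
bases $a$.

For (1), note that $D(M\,|\,b)$ is a subscheme of $Z$, hence reduced. As $Z$ is
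reduced, $M(z_i)$ has rank $4$. By \eqref{dual} we have $a_iM(z_i)=0$, and also
$a_i\ne0$ because $\rho$ maps $S_4^5$ onto $\CC^{15}$. So $b(z_i)$ lies in the
image of $M(z_i)$ exactly when $c_i=a_ib(z_i)$ is zero. For (2), $f$ is the
last entry of a syzygy exactly when $fb$ lies in the image of $M$, that is,
when $\rho(fb)=(f(z_i)c_i)_i$ is zero.
\end{proof}

\section{Construction of the matrices with $k$ special fibers}\label{sec constr}
In this section we parametrize $\cA_k$. Let
$\varepsilon=(1,\dots,1,0,\dots,0)\in\CC^{15}$, with $m$ ones. The condition
$\varepsilon\in R_2$ is equation \eqref{squares}. It says that the three
columns of the $m\times3$ matrix with rows $z_1,\dots,z_m$ span a subspace of
$\CC^m$ which is isotropic for the standard quadratic form. Fix a maximal
isotropic subspace $\Lambda\subset\CC^m$. Each point
$(g,\lambda_1,\lambda_2,\lambda_3)$ of the irreducible variety
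\[
Q=\SO(m)\times\Lambda^3
\]
gives a solution of \eqref{squares}, with columns
$g\lambda_1,g\lambda_2,g\lambda_3$. By Witt's theorem, any isotropic subspace
can be moved into $\Lambda$ by an orthogonal transformation. Changing the sign
of $z_1$ is an orthogonal transformation of determinant $-1$. Hence,
\emph{up to the sign of $z_1$, every solution of \eqref{squares} comes from
$Q$.}

\begin{lemm}\label{general}
For a general point of $Q$, the vectors $z_1,\dots,z_m$ impose independent
conditions on quartics, and the least degree of a curve through
$[z_1],\dots,[z_m]$ is $d$.
\end{lemm}
\begin{proof}
A curve of degree $d$ always exists. For $m=4$ the $z_i$ span a space of
dimension at most $\dim\Lambda=2$; for $m=6$ they impose dependent conditions
on conics; and any seven points lie on a cubic. The remaining assertions are
open conditions, so one example suffices. Take four points on a line, six
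points on a smooth conic, or seven general points. They impose independent
conditions on quartics and lie on no curve of degree less than $d$. Their
squares are dependent while any $m-1$ of them are independent, so suitable
representatives satisfy \eqref{squares}.
\end{proof}

A point of $Q\times W_3^k$ gives fifteen vectors $z_i$, the last $k$ being
arbitrary. Let $T\subset Q\times W_3^k$ be the open set where they form a
configuration; it is nonempty by Lemma \ref{general}. Let $\tilde T$ be the
variety of triples $(t,a,A)$ in which $t\in T$, $a$ is a basis of $R_3$, and
the columns of $A$ are a basis of
\[
\rho^{-1}(\CC\varepsilon)\subset S_1^5 .
\]
By Lemma \ref{fifteen}, this space always has dimension $15-9+1=7$. Thus
$\tilde T$ is a tower of two frame bundles over $T$, and so it is irreducible.

\begin{prop}\label{param}
The image of the map $(t,a,A)\mapsto A$ on $\tilde T$ is $\cA_k$. In
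particular, $\tM_k$ is nonempty, constructible and irreducible.
\end{prop}
\begin{proof}
Let $(t,a,A)\in\tilde T$, and let $M$ correspond to $(z,a)$ as in Lemma
\ref{fifteen}. Up to a change of basis of $P_7$ we have $A=(M\,|\,b)$ with
$\rho(b)=\varepsilon$. By Lemma \ref{fifteen}(1), $D(A)$ is the reduced set
$\{[z_{m+1}],\dots,[z_{15}]\}$.

Conversely, let $A\in\cA_k$. Write $A=(M\,|\,b)$ as in Lemma \ref{split} and
take $z$, $a$, $c$ as in Lemma \ref{fifteen}. Exactly $k$ of the $c_i$ vanish,
say the last $k$. Replacing $(z_i,a_i)$ by $(\tau z_i,\tau^{-3}a_i)$ keeps
\eqref{dual} exact and multiplies $c_i$ by $\tau^{-2}$. We can therefore
arrange that $c=\varepsilon$, and we are still free to change the sign of
$z_1$. So we may assume that $z$ comes from $T$. By \eqref{dual}, the seven
columns of $A$ span $\rho^{-1}(\CC\varepsilon)$.
\end{proof}

\section{The three kinds of graphs}\label{sec graphs}
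We first find the graph for a dense set of matrices in $\cA_k$.

\begin{prop}\label{graph}
Every $A$ in a dense subset of $\cA_k$ has the following property. In a
suitable basis of $P_7$ we have $A=(M\,|\,b)$ with $D(M)$ finite and reduced,
and $A$ has an admissible syzygy of degree $d$ whose last entry vanishes at no
point of $D(A)$.
\end{prop}
\begin{proof}
Take a general point of $Q$, put $Y=\{[z_1],\dots,[z_m]\}$, and choose a
nonzero $f\in S_d$ vanishing on $Y$. Then choose the set
$D=\{[z_{m+1}],\dots,[z_{15}]\}$ so generally that $z$ is a configuration, $f$
has no zero on $D$, and the evaluation $S_{5-d}\to\CC^k$ on $D$ has maximal
rank. Such choices are dense in $T$, so the matrices over them are dense in
$\cA_k$. Let $A=(M\,|\,b)$, with $\rho(b)=\varepsilon$, be one of them. Then
$D(M)=Y\cup D$ and $D(A)=D$.

By Lemma \ref{fifteen}(2), $A$ has a syzygy $v$ with last entry $f$. The
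entries of $v$ have no common factor. Indeed, dividing by it would give a
syzygy whose last entry is a nonzero form of degree less than $d$ vanishing on
$Y$, contrary to Lemma \ref{general}. So the base scheme $B$ of $v$ is finite
and disjoint from $D$, and $v$ induces a surjection $\cG\to\cI_B(d)$.

The kernel is torsion free of rank one, so it equals $\cI_{D'}(5-d)$ for a
finite scheme $D'$. Outside $D$ it is locally free, because $\cG$ is locally
free there and $\cI_B$ has projective dimension at most one. At $x\in D$ the
surjection splits, so $\cI_{D',x}\oplus\oo_x\simeq\mm_x\oplus\oo_x$. Comparing
colengths in the double duals gives $\cI_{D',x}=\mm_x$. We thus have an exact
sequence
\[
0\to\cI_D(5-d)\to\cG\xrightarrow{v}\cI_B(d)\to0 .
\]
By \eqref{G} we have $\chi(\cG(-1))=0$ and $H^0(\cG)=\CC^7$. Hence the length
of $B$ is
\[
\binom{6-d}{2}+\binom{d+1}{2}-k=0,\ 0,\ 1\qquad\text{for } d=1,2,3,
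\]
and the entries of $v$ span a space of dimension
\[
7-h^0(\cI_D(5-d))=3,\ 6,\ 7\qquad\text{for } d=1,2,3.
\]
This means that $v$ is admissible.
\end{proof}

For the opposite direction we only need to know that the pairs consisting of a
graph and a linear space containing it form one family.

\begin{lemm}\label{pairs}
The variety $\cX$ of pairs $(v,A)$, where $v\in S_d^7$ is admissible and $A$ is
any $5\times7$ matrix of linear forms with $Av=0$, is irreducible.
\end{lemm}
\begin{proof}
Let $V$ be the span of the entries of $v$. The rows of $A$ range over the
kernel of the surjection $S_1^7\to S_1V$. For $d=1,2$ we have $S_1V=S_{d+1}$,
so $\cX$ is a vector bundle over an open subset of $S_d^7$.

Let $d=3$. As the connected group $\operatorname{GL}(W_3)$ is transitive on
$\PP^2$, we may fix the base point $p$. Its ideal $I$ has
$\dim I_2=5$, $\dim I_3=9$ and $\dim I_4=14$. Now $v$ varies in an open subset
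of $I_3^7$ and $Av=0$ amounts to $5\cdot14$ equations, so every component has
dimension at least $63+105-70=98$. Over the open set where $S_1V=I_4$ we again
have a vector bundle. It remains to show that the other pairs form a set of
dimension less than $98$.

Let $\varphi\ne0$ be a linear functional on $I_4$ vanishing on $S_1V$. It
induces a pairing $S_1\times(I_3/V)\to\CC$ between spaces of dimensions $3$ and
$2$, so $\varphi(\ell I_3)=0$ for some linear form $\ell\neq0$. This cannot
hold for two independent forms $\ell,\ell'$, because $I_4/(\ell I_3+\ell'I_3)$
is the fiber of $\cI_p(4)$ at the point $\ell=\ell'=0$, and $S_1V$ spans this
fiber. So the pairing has rank $2$, and $\varphi(S_1\cdot\ell I_2)=0$ forces
$\ell I_2\subset V$. Choosing $\ell$, the two-dimensional subspace
$V/\ell I_2\subset I_3/\ell I_2$ and a basis of $V$, we see that such $v$
depend on at most $2+4+49=55$ parameters.

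On the line $\ell=0$, two general elements of $V$ have a common factor of
degree at most one, so their multiples by linear forms span a four-dimensional
space there. Since $S_1V$ also contains $\ell I_3$, we get
$\dim S_1V\geq4+9=13$. The pairs in question thus depend on at most
$55+5(21-13)=95$ parameters.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{graph}, $\cB_k\cap\tM_k$ is dense in $\tM_k$.

Fix a pair $(v_0,A_0)\in\cX$ given by that proposition, with
$A_0=(M_0\,|\,b_0)$. Let $(v,A)\in\cX$ be close to it in the Euclidean
topology, and write $A=(M\,|\,b)$. By \eqref{HB} the schemes $D(M)$ form a flat
family, so $D(M)$ consists of fifteen reduced points, one near each point of
$D(M_0)$. It contains $D(A)$ as a subscheme. At the $m$ points near
$D(M_0)\setminus D(A_0)$, the matrix $A$ still has rank $5$. At the $k$ points
near $D(A_0)$, the last entry of $v$ is still nonzero. There the relation
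$Av=0$ expresses $b$ through the columns of $M$, so $A$ has rank less than $5$.
Hence $A\in\cA_k$.

By Lemma \ref{pairs}, a Euclidean neighborhood of $(v_0,A_0)$ is Zariski dense
in $\cX$. The set $\cB_k$ is the image of the open subset of $\cX$ where the
rows of $A$ are independent. It follows that $\cB_k$ is constructible and that
$\cB_k\cap\tM_k$ is dense in $\cB_k$.

The constructible sets $\cB_k$ and $\tM_k$ therefore have the same closure.
Each of them contains a dense open subset of this closure, and the intersection
of these two open subsets is the required set. \qed

\begin{rem}\label{count}
The theorem would fail if the $\PP^2$-fibers were counted without regard to the
scheme structure. Let $Z$ be the union of seven general points and four general
schemes of length two. It lies on no quartic, so $Z=D(M)$ for some $M$, and the
linear space given by $(M\,|\,0)$ has exactly eleven $\PP^2$-fibers. The
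matrices $(M'\,|\,b)$ with $D(M')$ finite and reduced are dense in $\cA_{11}$,
and for each of them $D(M')$ contains four collinear points, by Section
\ref{sec constr}. No line meets $Z$ in a scheme of length four or more. So this
linear space is not in the common closure of $\tM_{11}$ and $\cB_{11}$.
\end{rem}

\begin{thebibliography}{GHSV22}

\bibitem[Eis05]{Eis}
D.~Eisenbud, \emph{The Geometry of Syzygies}, Graduate Texts in Mathematics
229, Springer, New York, 2005.

\bibitem[EP00]{EP}
D.~Eisenbud and S.~Popescu, \emph{The projective geometry of the Gale
transform}, J. Algebra \textbf{230} (2000), 127--173.

\bibitem[GHSV22]{GHSV}
A.~Geiger, S.~Hashimoto, B.~Sturmfels and R.~Vlad, \emph{Self-dual matroids
from canonical curves}, arXiv:2212.05910.

\bibitem[KK13]{KK}
G.~Kapustka and M.~Kapustka, \emph{Tonoli's Calabi--Yau threefolds revisited},
arXiv:1310.0774.

\bibitem[ST02]{ST}
F.-O.~Schreyer and F.~Tonoli, \emph{Needles in a haystack: special varieties
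via small fields}, in: Computations in Algebraic Geometry with Macaulay 2,
Springer, Berlin, 2002, 251--279.

\bibitem[Ton04]{Tonoli}
F.~Tonoli, \emph{Construction of Calabi--Yau $3$-folds in $\PP^6$},
J. Algebraic Geom. \textbf{13} (2004), 209--232.

\bibitem[Wal96]{Walter}
C.~Walter, \emph{Pfaffian subschemes}, J. Algebraic Geom. \textbf{5} (1996),
671--704.

\end{thebibliography}
\end{document}
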